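\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{conv}{Convention}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\bs}{\backslash}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Zar}{\mathrm{Zar}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Res}{Res}

\title{Automorphic Equations and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q\colon\Omega\to S$ be the uniformization of a connected Shimura variety by a bounded symmetric domain $\Omega\subset\C^N$. Eterovi\'c and Zhao proved that an irreducible subvariety of $\C^N\times S$ which dominates $\C^N$ meets the graph of $q$ in a Zariski dense set. We give a short proof based on the maximum principle. It works for every bounded domain that is a Galois cover of a quasi-projective variety. We also correct a hypothesis in their companion theorem on products of varieties and shorten its proof.
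\end{abstract}

\maketitle

\section{Introduction}

Fix a Shimura datum $(G,X)$, a connected component $\Omega$ of $X$, and a congruence subgroup $\Gamma\subset G(\Q)_+$; see \cite{Mil05} for these notions. The Harish-Chandra embedding identifies $\Omega$ with a bounded domain in $\C^N$, and the quotient
\[S:=\Gamma\bs\Omega\]
is a quasi-projective variety \cite{BB66}. Write $q\colon\Omega\to S$ for the quotient map, $E_q\subset\C^N\times S$ for its graph, and $\pi\colon\C^N\times S\to\C^N$ for the first projection.

The \emph{existential closedness problem} asks which algebraic subvarieties of $\C^N\times S$ meet $E_q$. The purpose of this article is to give a short and elementary proof of the following theorem of Eterovi\'c and Zhao.

\begin{thm}[{\cite[Theorem 1.1]{EZ25}}]\label{thm:main}
Let $V\subset\C^N\times S$ be an irreducible algebraic variety such that $\pi(V)$ is Zariski dense in $\C^N$. Then $V\cap E_q$ is Zariski dense in $V$, and $\pi(V\cap E_q)$ is Zariski dense in $\C^N$.
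\end{thm}

The difficulty is to find a sequence in $\Gamma$ that contracts the compact subsets of $\Omega$ to a single point lying outside a prescribed hypersurface $\{f=0\}$. We obtain one by maximizing the Euclidean norm of
\[\bigl(f(z),\,z_1f(z),\dots,z_Nf(z)\bigr)\]
along a $\Gamma$-orbit. Because $S$ is algebraic, the supremum over one orbit equals the supremum over all of $\Omega$, and the maximum principle then forces a maximizing sequence to have constant limits. After passing to a subgroup of $\Gamma$ that acts freely, we use only that $\Omega$ is bounded and that $S$ is algebraic. The proof therefore also covers, for instance, the map from Teichm\"uller space to the moduli space of curves (Example \ref{ex:teich}).

\subsection{Products of varieties}
The second result of \cite{EZ25} is independent of Theorem \ref{thm:main}. We prove it in the following form; the terminology is recalled in \S\ref{subsec:geodesic}.

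\begin{thm}[{cf.\ \cite[Theorem 1.2]{EZ25}}]\label{thm:product}
Let $L\subset\Omega$ be a Hodge-generic totally geodesic subvariety, and let $W\subset S$ be an irreducible subvariety contained in no proper weakly special subvariety. If $L\times W$ is broad, then $W\cap q(L)$ is dense in $W$ for the Euclidean topology.
\end{thm}

The proof in \cite{EZ25} also uses that $L$ is Hodge-generic, but the statement there assumes only that $q(L)$ is Zariski dense in $S$. Example \ref{ex:counter} shows that this weaker assumption does not suffice. Throughout, we refer to the statements and numbering of the arXiv version of \cite{EZ25}.

\subsection{Background and earlier proofs}
Varieties with a dominant projection were treated in \cite{BM17,AKM23} for exponential maps, and by Eterovi\'c and Herrero \cite{EH21} for the $j$-function. Aslanyan \cite{Asl26} has recently settled the full existential closedness conjecture for $j$ on $\C\setminus\R$, using the Ax--Schanuel theorem and Ratner's theorems. For general Shimura varieties, the only earlier proof of Theorem \ref{thm:main} that we know is the original one.

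The plan of contracting a compact set towards a boundary point comes from \cite{EH21,EZ25}. In \cite{EZ25} it is carried out at the Shilov boundary of $\Omega$. This requires the descriptions of that boundary by Loos and by Kor\'anyi and Wolf, theorems of Benoist and Mostow on limit sets and orbits of discrete subgroups, and Hahn's comparison of the Bergman and Carath\'eodory metrics. Proposition \ref{prop:attracting} replaces all of these. To finish, we work with a local inverse of $q$, as is done with the logarithm in \cite{AKM23}. The contraction principle then takes the place of Rouch\'e's theorem in several variables, and no reduction to the case $\dim V=N$ is needed.

The device of taking a supremum over deck transformations, to produce a bounded plurisubharmonic function on the base, is due to Lin \cite{Lin88}. It is combined there with the maximum principle for limits of translates; see the account in \cite[\S1.3 and Proposition 1.16]{LZ98}. A closely related argument shows that orbits accumulate at peak points when the quotient has finite volume \cite[Lemma 6.3]{KLW}. Our contribution is to apply Lin's device to the vector $(f,z_1f,\dots,z_Nf)$, which yields Theorem \ref{thm:main} without any information about $\partial\Omega$.

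For Theorem \ref{thm:product} the simplification is more modest. As in \cite{EZ25}, we rely on Ratner's theorem and on Ax--Schanuel. We avoid the finiteness theorem of Daw and Ren used there by working at a Hodge-generic point of $W$, an idea taken from work on the density of Hodge loci \cite{KU23} (see also \cite{ES22}).

\subsection{Structure of the article}
In \S\ref{sec:prelim} we reduce to the case where $q$ is a covering and prove two standard forms of the maximum principle. The contracting sequences are constructed in \S\ref{sec:limits}, and Theorem \ref{thm:main} is deduced in \S\ref{sec:proof}. Theorem \ref{thm:product} and the counterexample occupy \S\ref{sec:products}, which is not used elsewhere.

\section{Shimura Varieties and Maximum Principles}\label{sec:prelim}

\subsection{Reduction to a covering}\label{subsec:reduction}
Choose a neat congruence subgroup $\Gamma'\subset\Gamma$ of finite index. Its image in $\mathrm{Aut}(\Omega)$ acts freely, the variety $S':=\Gamma'\bs\Omega$ is smooth, and $S'\to S$ is a finite surjective morphism \cite{BB66,Mil05}. If $V$ is as in Theorem \ref{thm:main}, then some irreducible component $V'$ of its preimage in $\C^N\times S'$ maps onto $V$, and so dominates $\C^N$. The graph of $\Omega\to S'$ maps into $E_q$, and Zariski dense subsets of $V'$ map to Zariski dense subsets of $V$. It is therefore enough to prove the theorem for $V'$.

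\begin{conv}
Until the end of \S\ref{sec:proof} we assume only the following: $\Omega\subset\C^N$ is a bounded domain, $S$ is a smooth irreducible quasi-projective variety, and $q\colon\Omega\to S$ is an unramified holomorphic covering whose fibers are the orbits of a group $\Gamma$ of biholomorphisms of $\Omega$.
\end{conv}

\subsection{Maximum principles}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the standard Hermitian product and norm. Recall that a continuous real function on a complex manifold is \emph{plurisubharmonic} if its pullback under every holomorphic map from a disk is subharmonic. The norm of a holomorphic map to $\C^m$ is an example. A supremum of such functions is again plurisubharmonic provided that it is continuous, because the sub-mean value inequality passes to suprema.

\begin{lem}\label{lem:liouville}
Every bounded continuous plurisubharmonic function on $S$ is constant.
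\end{lem}

\begin{proof}
Any two points of $S$ lie on an irreducible algebraic curve \cite[\S6, Lemma]{Mum70}. The normalization of this curve is a compact Riemann surface with finitely many points removed. The function pulls back to a bounded subharmonic function on it, which extends subharmonically across the punctures \cite[Theorem 3.6.1]{Ran95}. The extension attains a maximum, so it is constant.
\end{proof}

\begin{lem}\label{lem:max}
If $\Psi\colon\Omega\to\C^m$ is holomorphic and $\|\Psi\|$ attains its maximum at a point $x\in\Omega$, then $\Psi$ is constant.
\end{lem}

\begin{proof}
Put $v:=\Psi(x)$. The holomorphic function $\langle\Psi,v\rangle$ attains its maximum modulus at $x$, so it is identically $\|v\|^2$. Hence $\|\Psi-v\|^2=\|\Psi\|^2-\|v\|^2\le0$.
\end{proof}

\section{Limits of Deck Transformations}\label{sec:limits}

\begin{defn}
A point $\xi\in\overline\Omega$ is \emph{attracting} if some sequence in $\Gamma$ converges to the constant map $\xi$, uniformly on compact subsets of $\Omega$.
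\end{defn}

\begin{prop}\label{prop:attracting}
For every non-zero polynomial $f\in\C[z_1,\dots,z_N]$ there is an attracting point $\xi$ with $f(\xi)\ne0$.
\end{prop}

\begin{proof}
Let $\Phi(z):=f(z)\cdot(1,z_1,\dots,z_N)\in\C^{N+1}$ and $M:=\sup_\Omega\|\Phi\|$. Since $\Omega$ is open and bounded, $0<M<\infty$. For $z\in\Omega$ set
\[u(z):=\sup_{\gamma\in\Gamma}\|\Phi(\gamma z)\|.\]
The holomorphic maps $\Phi\circ\gamma$ are all bounded by $M$, so by Cauchy's estimates they are locally Lipschitz with constants independent of $\gamma$. Thus $u$ is continuous, and hence plurisubharmonic. Being $\Gamma$-invariant, it descends to $S$, so it is constant by Lemma \ref{lem:liouville}. As $\|\Phi\|\le u\le M$ on $\Omega$, the constant is $M$.

Fix $x\in\Omega$ and choose $\gamma_k\in\Gamma$ with $\|\Phi(\gamma_kx)\|\to M$. By Montel's theorem we may assume that the $\gamma_k$ converge, uniformly on compact sets, to a holomorphic map $g\colon\Omega\to\C^N$ with values in $\overline\Omega$. Then $\|\Phi\circ g\|\le M$, with equality at $x$. By Lemma \ref{lem:max},
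\[\Phi\circ g=(f\circ g)\cdot(1,g_1,\dots,g_N)\]
is a constant vector $(v_0,\dots,v_N)$ of norm $M>0$. This forces $v_0=f\circ g\ne0$. Therefore $g$ is the constant $\xi:=(v_1/v_0,\dots,v_N/v_0)$, and $f(\xi)=v_0\ne0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{prop}\label{prop:solve}
Let $\xi$ be an attracting point, let $U\subset\C^N$ be an open neighborhood of $\xi$, and let $p\colon U\to S$ be holomorphic. Then $q(z)=p(z)$ for some $z\in U\cap\Omega$.
\end{prop}

\begin{proof}
Since $q$ is a covering, after shrinking $U$ we can write $p=q\circ h$ with $h\colon U\to\Omega$ holomorphic. Let $B\subset U$ be a closed ball centered at $\xi$, and let $\gamma_k\in\Gamma$ converge to the constant $\xi$. The maps $\gamma_k\circ h$ converge to $\xi$ uniformly on compact subsets of $U$, so their derivatives tend to $0$ uniformly on $B$. For large $k$, the map $\gamma_k\circ h$ is therefore a contraction of $B$ into itself. Its fixed point $z=\gamma_kh(z)$ lies in $\Omega$ and satisfies $q(z)=q(h(z))=p(z)$.
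\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that every non-empty Zariski open subset $V^\circ\subset V$ meets $E_q$. The map $\pi\colon V^\circ\to\C^N$ is dominant, so by generic smoothness we may shrink $V^\circ$ and assume that it is smooth and that $\pi$ is a submersion on it. The image $\pi(V^\circ)$ is constructible and Zariski dense, so it contains $\{f\ne0\}$ for some non-zero polynomial $f$. By Proposition \ref{prop:attracting} it contains an attracting point $\xi$.

The implicit function theorem gives a holomorphic section $z\mapsto(z,p(z))\in V^\circ$ on a neighborhood of $\xi$. Proposition \ref{prop:solve} gives a point $z$ of this neighborhood with $p(z)=q(z)$, and then $(z,q(z))\in V^\circ\cap E_q$.

Thus $V\cap E_q$ is Zariski dense in $V$. Its image under $\pi$ is then Zariski dense in $\pi(V)$, and hence in $\C^N$.
\end{proof}

\begin{rem}
The same argument locates solutions near the Shilov boundary, as in \cite[Proposition 4.2]{EZ25}. If $\xi\in\overline\Omega$ has maximal norm, then $\|z+\xi\|$ attains its maximum on $\overline\Omega$ only at $z=\xi$. Running the proof of Proposition \ref{prop:attracting} with $\Phi(z)=z+\xi$ shows that $\xi$ is attracting, so Proposition \ref{prop:solve} applies to all neighborhoods of $\xi$. For the Harish-Chandra realization, with its standard Hermitian norm, these points $\xi$ make up the Shilov boundary \cite[Theorem 6.5]{Loo77}.
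\end{rem}

\begin{exmp}\label{ex:teich}
For $g\ge2$, the Bers embedding realizes the Teichm\"uller space $\mathcal T_g$ as a bounded domain in $\C^{3g-3}$. The level $3$ subgroup of the mapping class group acts freely on it, and the quotient is a smooth quasi-projective variety, finite over the moduli space $\mathcal M_g$. By the reduction in \S\ref{subsec:reduction}, Theorem \ref{thm:main} holds for $q\colon\mathcal T_g\to\mathcal M_g$.
\end{exmp}

\section{Products of Varieties}\label{sec:products}

\subsection{Totally geodesic and weakly special subvarieties}\label{subsec:geodesic}
We return to the Shimura variety of the introduction. A splitting $G^\ad=G_1\times G_2$ over $\Q$, with trivial factors allowed, gives a decomposition $\Omega=\Omega_1\times\Omega_2$ and a morphism from $S$ to an arithmetic quotient $S_2$ of $\Omega_2$. For $L\subset\Omega$ and $W\subset S$, denote by $L_2\subset\Omega_2$ and $W_2\subset S_2$ their images.

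\begin{defn}
The product $L\times W$ is \emph{broad} if $\dim L_2+\dim W_2\ge\dim\Omega_2$ for each of the finitely many splittings of $G^\ad$.

Let $(H,X_H)$ be a Shimura subdatum and let $\Omega_H\subset\Omega$ be a component of $X_H$. The image $q(\Omega_H)$ is a \emph{special} subvariety of $S$; there are countably many of these. For a splitting of $H^\ad$, the fibers $\Omega_{H,1}\times\{y\}\subset\Omega_H$ and their images in $S$ are called \emph{weakly special}.
\end{defn}

A totally geodesic subvariety of $\Omega$ is a complex submanifold of the form $L=F(\R)^+x$, where $F\subset G_\R$ is a connected semisimple subgroup without compact factors \cite[Proposition 2.3]{UY18}. Let $\MT(F)$ be the smallest $\Q$-subgroup of $G$ containing $F$. We call $L$ \emph{Hodge-generic} if $\MT(F)=G^\der$.

Since its tangent spaces are complex, $L$ is open in the algebraic orbit $F(\C)x$ in the compact dual of $\Omega$, and likewise for $L_2$. By homogeneity, every fiber of $L\to L_2$ thus lies in an algebraic variety of dimension $\dim L-\dim L_2$.

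We use two deep results, both of which are also used in \cite{EZ25}.

\begin{thm}[{Ratner; see \cite[Theorem 4.4 and \S5.3]{UY18}}]\label{thm:ratner}
Let $L=F(\R)^+x$ be as above, let $H=\MT(F)$, and let $\Delta=\Gamma\cap G^\der(\R)^+$. The closure of $\Delta F(\R)^+$ in $G^\der(\R)^+$ is $\Delta H(\R)^+$, and the Euclidean closure of $q(L)$ is $q(H(\R)^+x)$.
\end{thm}

\begin{thm}[{Ax--Schanuel \cite{MPT19}}]\label{thm:as}
Let $A\subset\Omega$ be an irreducible analytic subset, and let $Y\subset\Omega$ be a weakly special subvariety of least dimension containing $A$. Then
\[\dim A+\dim Y\le\dim\overline{A}^{\Zar}+\dim\overline{q(A)}^{\Zar}.\]
\end{thm}

This is \cite[Theorem 1.1]{MPT19}, applied to the uniformization of $q(Y)$ and the product of the two Zariski closures.

\subsection{Proof of Theorem \ref{thm:product}}
We will need the open mapping theorem \cite[\S3.10]{Fis76} in the following form. Let $\phi\colon P\to Q$ be a holomorphic map from a pure-dimensional complex space to a complex manifold. If the fiber through $a\in P$ has dimension at most $\dim P-\dim Q$ at $a$, then $\phi$ is open on a neighborhood of $a$.

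\begin{proof}[Proof of Theorem \ref{thm:product}]
Consider the points $w\in W$ that lie in no proper special subvariety and for which, for every splitting, the fiber of $W\to S_2$ through $w$ has dimension $\dim W-\dim W_2$. These conditions hold outside countably many proper subvarieties of $W$, so by Baire's theorem such points are dense. It suffices to approximate any one of them by points of $W\cap q(L)$. Write $L=F(\R)^+x$ and $w=q(z)$, and choose $g\in G^\der(\R)^+$ with $gx=z$. The analytic set $\widetilde W:=q^{-1}(W)$ has pure dimension $\dim W$.

Let $A$ be an irreducible component of $gL\cap\widetilde W$ through $z$, and let $Y\subset\Omega_H$ be as in Theorem \ref{thm:as}. By the choice of $w$ we have $\Omega_H=\Omega$. As $G^\ad$ has no compact $\Q$-factor, this gives $H^\ad=G^\ad$, so $Y=\Omega_1\times\{z_2\}$ for a splitting of $G^\ad$. Thus $g^{-1}A$ lies in a fiber of $L\to L_2$, and $q(A)$ lies in the fiber of $W\to S_2$ through $w$. Theorem \ref{thm:as} and broadness give
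\begin{align*}
\dim A&\le(\dim L-\dim L_2)+(\dim W-\dim W_2)-\dim\Omega_1\\
&\le\dim L+\dim W-N.
\end{align*}

The group $G(\C)$ acts holomorphically on the compact dual of $\Omega$. Near the point $(g,x,z)$ of $G(\C)\times L\times\widetilde W$ we can therefore define a holomorphic map
\[\phi(g',l,y):=(g',\,g'l-y)\in G(\C)\times\C^N.\]
Its fiber through $(g,x,z)$ is locally a copy of $gL\cap\widetilde W$, so by the dimension bound $\phi$ is open near this point. Hence, given a neighborhood $U\subset\Omega$ of $z$, the translate $g'L$ meets $\widetilde W\cap U$ for all $g'$ close enough to $g$. By Theorem \ref{thm:ratner} we can take $g'\in\Gamma F(\R)^+$. Then $q(g'L)=q(L)$, so $W\cap q(L)$ meets $q(U)$.
\end{proof}

Finally, we show that Zariski density of $q(L)$ cannot replace the Hodge-generic hypothesis. In particular the two conditions are not equivalent, contrary to \cite[Corollary 5.5]{EZ25}.

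\begin{exmp}\label{ex:counter}
Let $E$ be a real quadratic field with ring of integers $\mathcal O$, and let $S$ be the square of the Hilbert modular surface $\mathrm{GL}_2(\mathcal O)^+\bs\HH^2$. Use coordinates $(z_1,z_2;z_3,z_4)$ on $\Omega\cong\HH^2\times\HH^2$, and let $d$ be the hyperbolic distance on $\HH$. Fix distinct $a,b\in\HH$ and put
\begin{gather*}
L:=\{(z,a;z,b):z\in\HH\},\qquad D:=\{z_1=z_3\},\\
T:=D\cap\{d(z_2,z_4)=d(a,b)\}.
\end{gather*}
The curve $L$ is totally geodesic, with $F(\R)=\{(h,1;h,1):h\in\SL_2(\R)\}$. The group $\MT(F)$ is the diagonal copy of $\Res_{E/\Q}\SL_2$, and $T$ is the orbit of its real points that contains $L$. By Theorem \ref{thm:ratner}, the Euclidean closure of $q(L)$ is $q(T)$, which has real dimension $5$.

Nevertheless $q(L)$ is Zariski dense. Indeed, let $Z$ be its Zariski closure. The analytic set $q^{-1}(Z)$ contains $T$, a real hypersurface in the connected complex manifold $D$, so it contains $D$. Being $\Gamma$-invariant, it contains $\{z_1=\gamma z_3\}$ for every $\gamma\in\SL_2(\mathcal O)$. Since $\SL_2(\mathcal O)$ is dense in $\SL_2(\R)$, we get $Z=S$.

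Now let $W\subset S$ be an irreducible hypersurface that is not weakly special. Such hypersurfaces exist, since a weakly special subvariety is totally geodesic and so is determined by a general point and its tangent space there. For dimension reasons, $W$ lies in no proper weakly special subvariety. The product $L\times W$ is broad: we have $\dim L+\dim W=4$, and both $L$ and $W$ have positive-dimensional image in each two-dimensional factor. But $W$ has real dimension $6$, so it is not contained in the closed set $q(T)$, and $W\cap q(L)$ is not dense in $W$.
\end{exmp}

\end{document}
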